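\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rP}{\mathrm P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}}

\title{The P-HAN Transition without the Planar Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{P-HAN transition, simplified Ericksen-Leslie system, weak anchoring, sharp convergence rate}

\begin{document}

\begin{abstract}
We study the 3D simplified Ericksen-Leslie system in a slab with a magnetic field and Rapini-Papoular anchoring. Li and Yu found the critical thickness $d_c$ of the P-HAN transition for directors confined to a vertical plane. We prove that the same transition occurs for sphere-valued directors in a closed hemisphere. Global weak solutions exist for finite-energy data, become regular, and converge at rates that are optimal below, at and above $d_c$. At $d_c$ the rate is $t^{-1/2}$, with an explicit profile that does not depend on the data. A restriction on the range of the director is necessary: every cell, however thin, has infinitely many smooth non-planar equilibria.
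\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a hybrid nematic cell, one plate holds the director parallel to itself, while the other weakly favors the normal direction. A thin cell stays in the uniform planar (P) state, and a thick one bends into the hybrid aligned nematic (HAN) state \cite{BB}. Li and Yu \cite{LY} justified this transition along the hydrodynamic flow, assuming that the director lies in a fixed vertical plane. This article removes that assumption.

\subsection{Hydrodynamical flow of the director field}
Let $\Omega=(\R/\mathbb Z)^2\times(0,d)$, with plates $\rH=\{x_3=0\}$ and $\rP=\{x_3=d\}$ and outer normal $\nu$. Fix a field strength $h>0$ and an anchoring strength $L>0$. The velocity $u$ and the director $n\in\Sp^2$ solve
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=-\nabla\cdot(\nabla n\odot\nabla n),\qquad \dv u=0,\\
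&\partial_tn+u\cdot\nabla n=\tau(n):=\Delta n+|\nabla n|^2n+h^2n_3(e_3-n_3n),\\
&u=0\ \text{on }\rH\cup\rP,\qquad n=e_1\ \text{on }\rP,\qquad \partial_\nu n=Ln_3(e_3-n_3n)\ \text{on }\rH,
\end{aligned}\right.
\end{equation}
where $(\nabla n\odot\nabla n)_{ij}=\partial_in\cdot\partial_jn$. For $n\in H^2$, the elastic force differs from $-(\nabla n)^T\tau(n)$ by a gradient.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $H^1_\rP$ for the $H^1$-functions vanishing on $\rP$. The space of solenoidal fields in $H^1_0$ is $H^1_{0,\dv}$, and $L^2_{\dv}$ is its $L^2$-closure. For a bilinear form we abbreviate $M(f,f)$ to $M(f)$. Put
\[
M(f,g)=h^2\int_\Omega fg+L\int_\rH fg,\qquad E[n]=\tfrac12\|\nabla n\|^2-\tfrac12M(n_3).
\]
The total energy is $\cE=\frac12\|u\|^2+E[n]$, and the dissipation is $D=\|\nabla u\|^2+\|\tau(n)\|^2$. For $b\in\Sp^2$, let $\cD_b$ be the set of $n\in H^2(\Omega;\Sp^2)$ that equal $b$ on $\rP$ and satisfy the condition on $\rH$ in \eqref{EL}. Let $\cD=\cD_{e_1}$. An \emph{equilibrium} is a map $n\in\cD$ with $\tau(n)=0$. Equilibria are smooth, by a bootstrap starting from $|\nabla n|^2\in L^3$. We also use the form
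\begin{equation}\label{Q}
\cQ_n(\xi,\eta)=\int_\Omega\nabla\xi:\nabla\eta-\int_\Omega\big(|\nabla n|^2-h^2n_3^2\big)\xi\cdot\eta+L\int_\rH n_3^2\,\xi\cdot\eta-M(\xi_3,\eta_3).
\end{equation}

Under the planar ansatz $n=(\cos\phi,0,\sin\phi)$, the director equation becomes
\begin{equation}\label{angle}
\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=\tfrac{h^2}2\sin2\phi,\qquad\phi=0\ \text{on }\rP,\qquad\partial_\nu\phi=\tfrac L2\sin2\phi\ \text{on }\rH.
\end{equation}
Let $d_c=h^{-1}\tan^{-1}(h/L)$. By \cite[Theorem 1.2, Lemma 2.6]{LY}, for $d>d_c$ the problem \eqref{angle} with $u=0$ has a stationary solution $\phi_*(x_3)$ with $0<\phi_*<\pi/2$ on $[0,d)$. The main result \cite[Theorem 1.4]{LY} concerns suitable weak solutions under the ansatz, with $H^1\times H^2$ data. It gives $\phi\to0$ if $d\le d_c$. It gives $\phi\to\phi_*$ if $d>d_c$, $0\le\phi_0\le\pi$ and $\phi_0\not\equiv0$. The convergence is exponential for $d\ne d_c$ and algebraic for $d=d_c$, with unspecified exponents.

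Let $\mu_1<\mu_2$ be the first two eigenvalues of $\|\nabla f\|^2-M(f)$ on $H^1_\rP$ relative to $L^2(\Omega)$. Let $\varphi(x_3)$ be the positive first eigenfunction with $\|\varphi\|=1$. Then $\mu_1$ has the sign of $d_c-d$. For $d\le d_c$,
\[
\mu_1=k_1^2-h^2,\qquad\varphi=c\sin k_1(d-x_3),\qquad\text{where }k_1\cot k_1d=L\text{ and }h\le k_1<\pi/2d.
\]

\subsection{Weak solutions in a hemisphere}
A unit vector $a$ is \emph{admissible} if $a=e_3$, or if $a_3=0$ and $a_1\ge0$. (The case $a=-e_3$ follows by reflection.) Let $\Sp_a=\{q\in\Sp^2:q\cdot a\ge0\}$.

\begin{defn}\label{weak}
The pair $(u,n)$ is a weak solution in $\Sp_a$ with data $(u_0,n_0)$ if the following hold.
\begin{itemize}
\item[(1).] $u\in L^\infty(0,\infty;L^2_{\dv})\cap L^2(0,\infty;H^1_{0,\dv})$ is weakly continuous in $L^2$, $n\in L^\infty(0,\infty;H^1)$ is continuous in $L^2$, and $(u,n)(0)=(u_0,n_0)$.
\item[(2).] For a.e.\ $t$, the map $n(t)$ lies in $\cD$ and takes values in $\Sp_a$. Moreover, $\int_0^\infty D<\infty$.
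\item[(3).] The director equation holds in distributions. The momentum equation, with force $-(\nabla n)^T\tau(n)$, holds against test fields in $C^1_c((0,\infty);H^2\cap H^1_{0,\dv})$.
\item[(4).] $\cE(t)+\int_s^tD\le\cE(s)$ for a.e.\ $s>0$ and a.e.\ $t>s$.
\end{itemize}
\end{defn}

No local energy inequality is required, and no time integrability of $\nabla^2n$. Note that $\partial_tn\in L^2_tL^{3/2}_x$. A time $s$ is \emph{good} if $u(s)\in H^1_{0,\dv}$, the first sentence of (2) holds at $s$, and (4) holds for a.e.\ $t>s$. Almost every time is good.

A weak solution is \emph{planar} if $n=(\cos\phi,0,\sin\phi)$ with $\phi\in L^\infty_tH^1_\rP$ and $\partial_t\phi\in L^2_tL^{3/2}_x$. It then lies in $\Sp_{e_2}$, whatever the size of $\phi$. Testing \eqref{angle} with $\phi_-$ and $(\phi-\pi)_+$ shows that each of the bounds $\phi\ge0$ and $\phi\le\pi$ is preserved. So a planar solution with $0\le\phi_0\le\pi$ also lies in $\Sp_{e_3}$. The suitable weak solutions of \cite{LY} are planar weak solutions. Indeed, (4) follows from their generalized energy inequality with a test function of $t$ alone, together with the identity for $\|\nabla^2\phi\|^2$ in the proof of \cite[Lemma 4.3]{LY}.

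\subsection{Main results and organization of the article}
Set $n_*=e_1$ if $d\le d_c$, and $n_*=(\cos\phi_*,0,\sin\phi_*)$ if $d>d_c$. Write $\cQ_*=\cQ_{n_*}$ and
\[
\mu_*=\inf\big\{\cQ_*(\xi):\xi\in H^1_\rP,\ \xi\cdot n_*=0,\ \|\xi\|=1\big\},\qquad\kappa=\min\{\mu_*,\pi^2/d^2\}.
\]
The first result shows that out-of-plane distortions do not move the threshold.

\begin{thm}\label{static}
Among all maps in $H^1(\Omega;\Sp^2)$ equal to $e_1$ on $\rP$, the only minimizers of $E$ are $n_*$ and its reflection in the horizontal plane. Moreover:
\begin{itemize}
\item[(1).] The only equilibria in $\Sp_{e_3}$ are $e_1$ and $n_*$.
\item[(2).] If $a$ is admissible and $a_3=0$, every equilibrium in $\Sp_a$ has $n_2\equiv0$. If also $d\le d_c$, it equals $e_1$.
\item[(3).] $\kappa=\mu_*=\mu_1$ for $d\le d_c$, and $\mu_*>0$ for $d>d_c$.
\end{itemize}
\end{thm}

\begin{thm}\label{exist}
Let $a$ be admissible, $u_0\in L^2_{\dv}$ and $n_0\in H^1(\Omega;\Sp_a)$ with $n_0=e_1$ on $\rP$. Then there is a weak solution in $\Sp_a$ with data $(u_0,n_0)$.
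\end{thm}

Our main theorem describes all such solutions. Put $\rho(t)=\|u(t)\|_{H^1}+\|n(t)-n_*\|_{H^2}$. A weak solution is \emph{tilted} if it lies in $\Sp_{e_3}$ and $n_0\cdot e_3\not\equiv0$.

\begin{thm}\label{main}
Let $(u,n)$ be a weak solution in $\Sp_a$ with $a$ admissible. If $d>d_c$, assume that it is tilted. Then $(u,n)\in C^1([T_0,\infty);H^1\times H^2)$ for some $T_0$, and the following hold for $t\ge T_0$.
\begin{itemize}
\item[(1).] If $d<d_c$, then $\rho(t)\le Ce^{-\mu_1t}$. Every tilted solution also has $\rho(t)\ge ce^{-\mu_1t}$.
\item[(2).] If $d=d_c$, then either $\rho$ decays exponentially or, in $H^1\times H^2$,
\[
\sqrt t\,(u,\,n-e_1)\longrightarrow\big(0,\ \pm\Gamma\sin h(d-x_3)\,e_3\big),\qquad\Gamma^2=\frac{2\,(2hd-\sin2hd)}{h^2\,(4hd-\sin4hd)}.
\]
Every tilted solution satisfies the second alternative with the sign $+$, where $\Gamma>0$.
\item[(3).] If $d>d_c$, then $\rho(t)\le Ce^{-\kappa t}$. Some tilted solution also has $\rho(t)\ge ce^{-\kappa t}$.
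\end{itemize}
The positive constants $c$ and $C$ depend on the solution.
\end{thm}

This contains \cite[Theorem 1.4]{LY}. One would like to drop the hemisphere condition, at least in thin cells, where the planar model needs no condition on the data. That statement is false.

\begin{thm}\label{counter}
Let $h,L,d>0$ be arbitrary. For every large integer $N$ there is a smooth equilibrium $n^N$ with $n^N_2\not\equiv0$,
\[
E[n^N]=4\pi N+O(1)\qquad\text{and}\qquad\int_\Omega1-(n^N_3)^2=O(N^{-1/2}).
\]
\end{thm}

In the planar model we can say exactly when the hypothesis $\phi_0\le\pi$ of \cite{LY} is needed. Let $c(\beta)=\sin^2\beta\,(h^2+L^2\cos^2\beta)$ and
\[
d_w=\inf\Big\{\int_0^{\pi+\beta}\frac{ds}{\sqrt{c(\beta)-h^2\sin^2s}}\ :\ 0<\beta<\frac\pi2,\ L\sin\beta>h\Big\}.
\]
In particular $d_w=\infty$ when $L\le h$.

\begin{thm}\label{planar}
If $d_c<d<d_w$, every planar weak solution with $\phi_0\ge0$ and $\phi_0\not\equiv0$ satisfies $\rho(t)\le Ce^{-\kappa t}$ for large $t$. If $d\ge d_w$, there is a stationary solution $\phi\ge0$ of \eqref{angle} with $u=0$ and $\max\phi>\pi$.
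\end{thm}

We do not prove uniqueness of weak solutions, or their existence for directors outside a hemisphere. We also do not identify the limit of non-tilted solutions when $d>d_c$, beyond Theorem \ref{planar}.

Theorem \ref{static} is proved in Section 2. Section 3 gives an $H^2$-estimate up to the boundary for maps into a closed hemisphere. It yields Theorem \ref{exist} in Section 4, and it replaces the partial regularity theory of \cite{LY}. Section 5 finds the rates for strong solutions, and Section 6 shows that weak solutions become strong. Theorems \ref{main} and \ref{planar} are proved in Section 7, and Theorem \ref{counter} in Section 8.

\subsection{A short literature review}
The closest work is \cite{LY}. It was preceded by the study \cite{CKY} of the 2D Fr\'eedericksz transition with strong anchoring. Lin and Wang \cite{LW} constructed global weak solutions in 3D for directors in a hemisphere, with Dirichlet conditions and no field, by interior $H^1$-compactness on good time slices. Brandt and Nguyen \cite{BN} extended this to arbitrary bounded open sets and to fluids containing a rigid body. We borrow the use of good time slices from \cite{LW}. In 2D, coercivity of the tension under a hemisphere condition was exploited in \cite{LLZ}. To our knowledge, eventual regularity and the selection of the limit were not known for large sphere-valued data in 3D.

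Several tools are adapted from elsewhere. Dividing by a positive component goes back to J\"ager and Kaul \cite{JK}, and we use it in the form of \cite{INSZ}. The Liouville argument follows \cite{BCN,AC}. Time discretization of harmonic map flows appears in \cite{HHK}, and relative energies for liquid crystal flows in \cite{EL}. The logarithmic functional in Section 7 is Nash's \cite{N}. Section 8 uses the strict energy inequality method of Brezis and Coron \cite{BC}.

\section{Least-energy solutions and equilibria in a hemisphere}

For $n\in\cD_b$, integration by parts gives
\begin{equation}\label{first}
\cQ_n(n,\xi)=-\int_\Omega\tau(n)\cdot\xi\qquad\text{for all }\xi\in H^1_\rP.
\end{equation}
If $m\in H^1(\Omega;\Sp^2)$ equals $b$ on $\rP$, then $2E[m]-2E[n]=\cQ_n(m)-\cQ_n(n)$ because $|m|=|n|$. Hence
\begin{equation}\label{second}
E[m]-E[n]=-\int_\Omega\tau(n)\cdot(m-n)+\tfrac12\cQ_n(m-n).
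\end{equation}

\begin{lem}\label{ground}
Let $G$ be $\Omega$, a half-space or $\R^3$. Put $\Lambda=\rH$ in the first case and $\Lambda=\emptyset$ otherwise. Let $w\ge0$, $w\not\equiv0$, solve $-\Delta w=Vw$ in $G$ and $\partial_\nu w=Ww$ on $\Lambda$, with $w,V,W$ smooth up to the boundary. Then $w>0$ on $G\cup\Lambda$, and
\[
\int_Gw^2|\nabla(\xi/w)|^2\le\int_G\big(|\nabla\xi|^2-V|\xi|^2\big)-\int_\Lambda W|\xi|^2
\]
for all $\xi\in H^1(G)$ with bounded support and zero trace on $\partial G\setminus\Lambda$.
\end{lem}

\begin{proof}
Positivity follows from the strong maximum principle and Hopf's lemma. If $\xi$ vanishes near $\partial G\setminus\Lambda$, testing the equation with $|\xi|^2/w$ gives equality. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
If $d\le d_c$, then $\mu_1\ge0$ gives $2E[m]\ge\|\nabla m_1\|^2$, so $e_1$ is the only minimizer. Also $\mu_*=\min\{\pi^2/4d^2,\mu_1\}=\mu_1$. We use below that a continuous circle-valued map which is constant on $\rP$ has a lifting, since $\overline\Omega$ deformation retracts onto $\rP$.

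\step{1.} Let $n$ be an equilibrium in $\Sp_{e_3}$. If $n_3\equiv0$, then $n=(\cos\theta,\sin\theta,0)$ with $\theta$ harmonic, $\theta=0$ on $\rP$ and $\partial_\nu\theta=0$ on $\rH$. So $n=e_1$. Otherwise, Lemma \ref{ground} with $w=n_3$ gives
\begin{equation}\label{coerc}
\cQ_n(\xi)\ge M(\xi_1)+M(\xi_2)+\int_\Omega n_3^2|\nabla(\xi/n_3)|^2\qquad\text{for all }\xi\in H^1_\rP.
\end{equation}
By \eqref{second}, $n$ is a minimizer, and every minimizer has the form $n+cn_3e_3$ with $c$ constant. Thus it is $n$ or its reflection. This case is therefore impossible for $d\le d_c$. For $d>d_c$ it applies to $n_*$, which proves the first assertion and (1).

The infimum $\mu_*$ is attained. If $d>d_c$ and $\cQ_*(\xi)\le0$, then \eqref{coerc} gives $\xi_1=\xi_2=0$, and $\xi\cdot n_*=0$ gives $\xi_3=0$. This proves (3).

\step{2.} Let $a_3=0$, let $n$ be an equilibrium in $\Sp_a$, and put $w=n\cdot a$. The functions $n_1$, $n_2$ and $w$ solve the same linear equation with the same Robin condition on $\rH$. If $w\equiv0$, then $a_1=w|_\rP=0$ and $n_2\equiv0$. Otherwise apply Lemma \ref{ground} to $\xi=n_2$. The right-hand side vanishes, so $n_2=cw$. The field $n_1\nabla n_2-n_2\nabla n_1$ is solenoidal and tangent to $\rH$, whence $\int_\rP\partial_\nu n_2=0$. Hopf's lemma now forces $c=0$.

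Thus $n=(\cos\phi,0,\sin\phi)$ with $\phi$ stationary. If $d\le d_c$ and $\phi\not\equiv0$, then $\|\nabla\phi\|^2=M(\phi,\frac12\sin2\phi)<M(\phi)\le\|\nabla\phi\|^2$, which is absurd.
\end{proof}

\section{$H^2$-estimate in a closed hemisphere}

\begin{prop}\label{H2}
For each $K$ there is $C_K$ with the following property. If $a,b\in\Sp^2$, $n\in\cD_b$, $n\cdot a\ge0$ and $\|\nabla n\|+\|\tau(n)\|\le K$, then $\|n\|_{H^2}\le C_K$.
\end{prop}

\begin{proof}
We regard $n$ as a periodic map on $\R^2\times(0,d)$.

\step{1. Monotonicity.} Let $r\le\min\{1,d\}/4$, and suppose that $B_r=B_r(x_0)$ lies in $\Omega$ or is centered on $\partial\Omega$. Put $X=x-x_0$ and $\Theta(r)=r^{-1}\int_{\Omega\cap B_r}|\nabla n|^2$. Multiplying $\Delta n$ by $\partial_Xn$ and integrating by parts gives, for a.e.\ $r$,
\[
\frac{r^2}2\Theta'(r)=r\int_{\Omega\cap\partial B_r}|\partial_rn|^2-\int_{\Omega\cap B_r}\partial_Xn\cdot\Delta n+\int_{\partial\Omega\cap B_r}\partial_\nu n\cdot\partial_Xn.
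\]
The last term vanishes on $\rP$. On $\rH$ it equals $\frac L2\int\partial_X(n_3^2)\ge-\pi Lr^2$. Also $|\partial_Xn\cdot\Delta n|\le r|\nabla n|(|\tau(n)|+h^2)$. Therefore $(\sqrt{1+\Theta})'\ge-C_Kr^{-1/2}$. Use this for interior balls until they reach the boundary, and then for balls of twice the radius centered on the boundary. We obtain, for all $x_0\in\overline\Omega$ and small $r$,
\begin{equation}\label{mono}
\int_{\Omega\cap B_r(x_0)}|\nabla n|^2\le C_Kr.
\end{equation}

\step{2. Small oscillation.} Let $\Psi(x_3,q)$ be the normalization of the vector $(q_1,q_2,e^{Lx_3}q_3)$. Each $\Psi(x_3,\cdot)$ is a diffeomorphism of $\Sp^2$. The map $\tilde n=\Psi(x_3,n)-\Psi(d,b)$ satisfies $\partial_3\tilde n=0$ on $\rH$ and $\tilde n=0$ on $\rP$. Reflect it evenly across $\rH$ and oddly across $\rP$. This gives a periodic map in $H^2_{loc}(\R^3)$ with
\begin{equation}\label{quad}
|\Delta\tilde n|\le C(|\nabla\tilde n|^2+f),
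\end{equation}
where $f$ is the even extension of $1+|\tau(n)|$. We claim that for some $\epsilon_0>0$,
\begin{equation}\label{osc}
\operatorname{osc}_{B_{2r}}\tilde n\le\epsilon_0\quad\Longrightarrow\quad\|\nabla^2\tilde n\|_{L^2(B_r)}\le C\big(\|f\|_{L^2(B_{2r})}+r^{-1/2}\big).
\end{equation}
By scaling take $r=1$. For a cut-off $\zeta$, let $I=\|\zeta\nabla\tilde n\|_{L^4}^2$ and $J=\|\zeta^2\nabla^2\tilde n\|_{L^2}$. Integration by parts gives $I^2\le C\epsilon_0(IJ+I^{3/2})$. The interior estimate for $\Delta$ gives $J\le C(I+\|f\|_{L^2(B_2)}+1)$. These imply \eqref{osc}.

\step{3. Blow-up.} Suppose that maps $n^k$ satisfy the hypotheses and $\|n^k\|_{H^2}\to\infty$. We may assume that their vectors $a$ and $b$ converge. Let $r_k$ be the largest $r\le1$ such that $\tilde n^k$ oscillates by at most $\epsilon_0$ on every ball of radius $2r$. By \eqref{osc}, $r_k\to0$. So the oscillation equals $\epsilon_0$ on some ball $B_{2r_k}(x_k)$ with $x_k\in\overline\Omega$. Pass to a subsequence. Put $z_k=x_k$ if $\operatorname{dist}(x_k,\partial\Omega)/r_k\to\infty$, and let $z_k$ be the nearest boundary point otherwise.

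By \eqref{osc}, the maps $\tilde n^k(z_k+r_k\,\cdot)$ are bounded in $H^2_{loc}(\R^3)$. A subsequence converges locally uniformly to a nonconstant map. Hence $n^k(z_k+r_k\,\cdot)$ converges, weakly in $H^2$ on bounded sets, to a nonconstant map $m:G\to\Sp^2$, where $G$ is $\R^3$ or a half-space. By \eqref{mono},
\begin{equation}\label{limit}
\Delta m+|\nabla m|^2m=0,\qquad w:=m\cdot a\ge0,\qquad\int_{G\cap B_R}|\nabla m|^2\le CR\quad\text{for all }R.
\end{equation}
On $\partial G$, either $m$ is constant or $\partial_3m=0$. In the latter case we reflect evenly and take $G=\R^3$. The map $m$ is smooth on $\overline G$ by bootstrapping.

\step{4. Liouville theorem.} If $w\equiv0$, then $m$ lies on a great circle. Its angle $\theta$ is harmonic and constant on $\partial G$, so it extends harmonically to $\R^3$. The mean value property and \eqref{limit} give $\nabla\theta=0$, a contradiction.

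Otherwise Lemma \ref{ground} applies with $V=|\nabla m|^2$. For $i=1,2$, the field $\xi=\partial_im$ vanishes on $\partial G$, is orthogonal to $m$, and solves $-\Delta\xi=V\xi+(\partial_iV)m$. Let $\zeta$ be a cut-off between $B_R$ and $B_{2R}$. Testing with $\zeta^2\xi$ gives
\[
\int_{G\cap B_R}w^2|\nabla(\xi/w)|^2\le\int_G|\nabla(\zeta\xi)|^2-V|\zeta\xi|^2=\int_G|\nabla\zeta|^2|\xi|^2\le\frac CR.
\]
Thus $\partial_im=wc$ for a constant vector $c$. Then $c\cdot m\equiv0$, and differentiating in $x_i$ gives $w|c|^2=0$. So $m=m(x_3)$ is a geodesic of constant speed. By \eqref{limit} the speed is zero, again a contradiction.
\end{proof}

\begin{cor}\label{compact}
Let $n^k\in\cD_{b_k}$ take values in $\Sp_a$, with $b_k\to e_1$ and $\|\nabla n^k\|+\|\tau(n^k)\|$ bounded. Then a subsequence converges weakly in $H^2$ to some $n\in\cD$, and $\tau(n^k)\rightharpoonup\tau(n)$ in $L^2$. If $b_k=e_1$ and $\|\tau(n^k)\|\to0$, then $n$ is an equilibrium and the convergence is strong in $H^2$.
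\end{cor}

\begin{proof}
The embeddings of $H^2$ into $W^{1,4}$ and $C^0$ are compact. In the last case $\Delta n^k$ converges in $L^2$, and $\partial_\nu n^k$ converges in $H^{1/2}(\rH)$.
\end{proof}

\section{Existence of global weak solutions}

We alternate transport by a smooth velocity with one implicit step of the director equation.

\begin{lem}\label{onestep}
Let $a$ be admissible and $k>0$. Let $g\in H^1(\Omega;\Sp^2)$ satisfy $g=b$ on $\rP$ and $g\cdot a\ge c>0$. Then there is $m\in\cD_b$ with $\inf m\cdot a>0$ such that
\begin{equation}\label{st1}
\frac{m-g}k=\tau(m)+\frac{|m-g|^2}{2k}\,m,\qquad\delta:=E[g]-E[m]\ge\frac{\|m-g\|^2}{2k}\ge\frac k2\|\tau(m)\|^2.
\end{equation}
If $\|\nabla m\|\le K$, then, with $C_K$ independent of $b$, $c$ and $k$,
\begin{equation}\label{st2}
(1+C_Kk)\,\delta\ge k\min\{\|\tau(m)\|^2,K^2/2\}.
\end{equation}
\end{lem}

\begin{proof}
\step{1. Positivity.} Let $m$ minimize $E[m]+\|m-g\|^2/2k$ among sphere-valued maps equal to $b$ on $\rP$. Reflecting the values with $m\cdot a<0$ preserves $E$ and does not increase $|m-g|$. So we may assume $w=m\cdot a\ge0$. The Euler-Lagrange equation is
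\begin{equation}\label{ELstep}
\cQ_m(m,\xi)=\frac1k\int_\Omega\big(g-(g\cdot m)m\big)\cdot\xi\qquad\text{for all }\xi\in H^1_\rP\cap L^\infty.
\end{equation}
Take $\xi=\eta a$ with $\eta\ge0$. Since $a_3m_3\ge0$,
\begin{equation}\label{super}
\int_\Omega\nabla w\cdot\nabla\eta+\Big(h^2+\frac1k\Big)\int_\Omega w\eta+L\int_\rH w\eta\ge\int_\Omega\Big(|\nabla m|^2w+\frac ck\Big)\eta.
\end{equation}
For small $\epsilon>0$, comparison with the subsolution $2\epsilon e^{Lx_3}$ gives $w\ge2\epsilon$.

\step{2. Regularity.} Take $\eta=f^2/(w-\epsilon)$ in \eqref{super}, with $f\in H^1_\rP$ bounded. We have $\nabla w\cdot\nabla\eta\le|\nabla f|^2$ and $1+\epsilon\le w/(w-\epsilon)\le2$. The trace inequality and truncation give a $\theta<1$ with
\begin{equation}\label{hardy}
\int_\Omega|\nabla m|^2f^2\le\theta\|\nabla f\|^2+C\|f\|^2\qquad\text{for all }f\in H^1_\rP.
\end{equation}
Let $m'$ and $g'$ be the translates of $m$ and $g$ by a horizontal vector $z$, and put $v=m'-m$. Test the difference of the two equations \eqref{ELstep} with $v$. The quadratic terms contribute $\frac12\int(|\nabla m|^2+|\nabla m'|^2)|v|^2$. So \eqref{hardy} gives
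\[
\|\nabla v\|^2\le\theta\|\nabla v\|^2+C\big(\|v\|^2+\|v\|^2_{L^2(\rH)}+\|g'-g\|^2\big),
\]
and hence $\|\nabla v\|\le C|z|$. Thus $\partial_im\in H^1_\rP$ for $i=1,2$, and $|\nabla m||\partial_im|\in L^2$ by \eqref{hardy}. It follows that $j=m\times\partial_3m$ has horizontal derivatives in $L^2$. Since $\dv(m\times\nabla m)$ is bounded by \eqref{ELstep}, also $\partial_3j\in L^2$. Therefore $|\partial_3m|=|j|\in L^6$. Now \eqref{ELstep} gives $\Delta m\in L^2$, so $m\in H^2$. It then gives $m\in\cD_b$ and $k\tau(m)=(g\cdot m)m-g$. Together with minimality, this proves \eqref{st1}.

\step{3. Dissipation.} If $\|\tau(m)\|>K$, then \eqref{st2} follows from \eqref{st1}. Otherwise Proposition \ref{H2} bounds $|\nabla m|^2$ in $L^3$, so $\cQ_m(\xi)\ge-C_K\|\xi\|^2$ on $H^1_\rP$. By \eqref{second} and \eqref{st1},
\[
\delta=k\|\tau(m)\|^2+\tfrac12\cQ_m(g-m)\ge k\|\tau(m)\|^2-C_Kk\delta.\qedhere
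\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\step{1. The scheme.} Let $A$ be the Stokes operator, and let $V_N$ be the span of its first $N$ eigenfunctions. Let $u^0$ be the projection of $u_0$ onto $V_N$, and put $m^0=(n_0+a/N)/|n_0+a/N|$. Then $m^0$ is constant on $\rP$, $\inf m^0\cdot a>0$, and $m^0\to n_0$ in $H^1$ as $N\to\infty$.

Given $(u^j,m^j)$, let $\Phi_t$ be the flow of $u^j$. It preserves volume and fixes $\partial\Omega$. Apply Lemma \ref{onestep} to $g^j=m^j\circ\Phi_{-k}$ to obtain $m^{j+1}$ and $\delta^j$. Define $u^{j+1}\in V_N$ by
\[
\int_\Omega\frac{u^{j+1}-u^j}k\cdot\zeta=\int_\Omega\big(u^j\otimes u^j-\nabla u^j+\nabla m^j\odot\nabla m^j\big):\nabla\zeta\qquad\text{for all }\zeta\in V_N.
\]
Let $\cE^j=\frac12\|u^j\|^2+E[m^j]$. As long as $\cE^j\le\cE^0+1$, a change of variables gives
\[
E[g^j]=E[m^j]-k\int_\Omega(\nabla m^j\odot\nabla m^j):\nabla u^j+O(C_Nk^2),
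\]
with $C_N\geq1$ independent of $j$ and of $k\le1$. Taking $\zeta=u^j$ and enlarging $C_N$, we find
\begin{equation}\label{disc}
\cE^{j+1}+k\|\nabla u^j\|^2+\delta^j\le\cE^j+C_Nk^2.
\end{equation}
Similarly, for $\zeta\in C^2(\overline\Omega)$,
\begin{equation}\label{cons}
\int_\Omega(g^j-m^j)\cdot\zeta=k\int_\Omega m^j\cdot(u^j\cdot\nabla\zeta)+O\big(C_Nk^2\|\zeta\|_{C^2}\big).
\end{equation}
Choose $k$ with $C_Nk\le N^{-2}$, and run the scheme while $jk\le N$. The accumulated error in \eqref{disc} is at most $1/N$, so the bound $\cE^j\le\cE^0+1$ persists. Put $(u_N,n_N)=(u^j,m^j)$ on $[jk,(j+1)k)$.

\step{2. Compactness.} By \eqref{disc} and \eqref{st1}, $u_N$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, $n_N$ in $L^\infty_tH^1$, and $\tau(n_N)$ in $L^2(k,N;L^2)$. We also have $\|g^j-m^j\|_{L^{3/2}}\le k\|u^j\|_{L^6}\|\nabla m^j\|$. So the time difference quotients of $n_N$ are bounded in $L^2_tL^{3/2}$. Those of $u_N$ are bounded, locally in time, in $L^2_tD(A^2)'$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}([0,\infty);L^2)$ to a pair $(u,n)$.

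By Proposition \ref{H2}, $\|n_N(t)\|_{H^2}\le C_K$ outside a set of times of measure at most $CK^{-2}+k$. We interpolate between $L^2$ and $H^2$ off this set and use the energy bound on it. This shows that $n_N\to n$ in $L^2_{loc}([0,\infty);H^1)$. We may assume that $(u_N,n_N)(t)$ converges in $L^2\times H^1$ for a.e.\ $t$. By Fatou's lemma and Corollary \ref{compact}, for a.e.\ $t$ we have $n(t)\in\cD$ and $\|\tau(n(t))\|\le\liminf\|\tau(n_N(t))\|$.

\step{3. The limit.} The term $|m-g|^2m/2k$ in \eqref{st1} has space-time $L^1$-norm at most $k\sum_j\delta^j\le Ck$. So \eqref{st1}, \eqref{cons} and the strong convergence give both equations and the initial conditions. Sum \eqref{disc} between two times $s<t$ of convergence, and use \eqref{st2} and Fatou's lemma. For every large $K$,
\[
\cE(t)+\int_s^t\Big(\|\nabla u\|^2+\min\{\|\tau(n)\|^2,K^2/2\}\Big)\le\cE(s).
\]
Letting $K\to\infty$ finishes the proof.
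\end{proof}

\section{Convergence along the strong hydrodynamic flow}

\subsection{Local theory}
Both $e_1$ and $n_*$ have positive first component. Near them we use the coordinates $y=(y_2,y_3)=(n_2,n_3)/n_1$, in which the boundary conditions are linear:
\begin{equation}\label{yeq}
\begin{gathered}
\partial_ty+u\cdot\nabla y-\Delta y-h^2(0,y_3)=-\frac{\nabla|y|^2\cdot\nabla y}{1+|y|^2},\\
y=0\ \text{on }\rP,\qquad\partial_\nu y=(0,Ly_3)\ \text{on }\rH.
\end{gathered}
\end{equation}
Let $B=\operatorname{diag}(-\Delta,-\Delta-h^2)$ with these boundary conditions, and let $\mathbb P$ be the Leray projection. For $Z=(u,y)$ and $\mathcal A=\operatorname{diag}(A,B)$, the system reads $\partial_tZ+\mathcal AZ=F(Z)$, where
\[
F(Z)=-\Big(\mathbb P\big(u\cdot\nabla u+(\nabla n)^T\tau(n)\big),\ u\cdot\nabla y+\frac{\nabla|y|^2\cdot\nabla y}{1+|y|^2}\Big).
\]
For a large constant $c$, let $X_s=D(A^s)\times D((B+c)^{s+1/2})$, with norm $|\cdot|_s$. For $0\le s\le1$ we have $X_s\subset H^{2s}\times H^{2s+1}$. Moreover, $X_0=L^2_{\dv}\times H^1_\rP$, the norm of $X_{1/2}$ is equivalent to that of $H^1\times H^2$, and $X_{-1/3}\supset\mathbb PL^{3/2}\times W^{1,3/2}$. Hence $F:X_{1/2}\to X_{-1/3}$ is smooth, with derivatives bounded on bounded sets.

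\begin{lem}\label{local}
Let $Z_\infty$ correspond to $(0,e_1)$ or $(0,n_*)$. If $|Z_0-Z_\infty|_{1/2}$ is small, there is a unique solution $Z\in C([0,2];X_{1/2})\cap C^1((0,2];X_{1/2})$ with $Z(0)=Z_0$. It satisfies $\cE'=-D$ and
\[
|Z(t)-Z_\infty|_{1/2}\le C|Z_0-Z_\infty|_{1/2},\qquad|\partial_tZ|_{3/8}\le Ct^{-7/8},\qquad|Z|_{7/8}\le Ct^{-3/8}.
\]
\end{lem}

\begin{proof}
We use \cite[Theorems 3.3.3, 3.4.1, 3.5.2]{He}. Suppose $\mathcal A$ is sectorial in a space $X$ and $F:X^\alpha\to X$ is locally Lipschitz, with $\alpha<1$. Then the local solution exists, is unique, and is a locally Lipschitz function of the data in $X^\alpha$. For $\gamma<1$ and $t>0$, $\partial_tZ$ is continuous in $X^\gamma$ with norm at most $Ct^{\alpha-\gamma-1}$. Taking $X=X_{-1/3}$ and $\alpha=5/6$ gives the solution and the first two bounds.

Duhamel's formula gives $|Z|_{5/8}\le Ct^{-1/8}$. The embeddings $H^{5/4}\subset L^{12}$ and $H^{1/4}\subset L^{12/5}$ give $|F(Z)|_0\le C(1+|Z|_{5/8}^2)$. Here the second component of $F$ vanishes on $\rP$. A second use of Duhamel's formula yields $|Z|_s\le C_st^{1/2-s}$ for $1/2\le s<1$. This regularity justifies the energy identity.
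\end{proof}

We call these solutions \emph{strong}. Near $(0,n_*)$, the quantity $\rho$ is comparable to the distance in $X_{1/2}$.

\subsection{The exponential rate when $d\ne d_c$}

\begin{prop}\label{exp}
Let $d\ne d_c$. If $\rho(0)$ is small, the strong solution is global and $\rho(t)\le C\rho(0)e^{-\kappa t}$, with $C$ independent of the solution. If $d>d_c$, some tilted solution has $\rho(t)\ge ce^{-\kappa t}$.
\end{prop}

\begin{proof}
\step{1. Upper bound.} Put $v=n-n_*$ and $\mathcal X=\cE-E[n_*]$. By \eqref{second}, $\mathcal X=\frac12\|u\|^2+\frac12\cQ_*(v)$. The tangential part of $v$ is $v+\frac12|v|^2n_*$, which differs from $v$ by at most $C\rho\|v\|_{H^1}$ in $H^1$. Since $\mu_*>0$, the form $\cQ_*$ is $H^1$-coercive on tangent fields. So for small $\rho$,
\[
\cQ_*(v)\ge c\|v\|_{H^1}^2,\qquad\cQ_*(v)\ge(1-C\rho)\mu_*\|v\|^2.
\]
Adding \eqref{second} for the pairs $(n,n_*)$ and $(n_*,n)$ gives
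\[
-\int_\Omega\tau(n)\cdot v=\tfrac12\cQ_*(v)+\tfrac12\cQ_n(v)\ge(1-C\rho)\cQ_*(v).
\]
Therefore $\|\tau(n)\|^2\ge(1-C\rho)\mu_*\cQ_*(v)$. Since $\|\nabla u\|^2\ge\pi^2d^{-2}\|u\|^2$,
\begin{equation}\label{ode}
\mathcal X'=-D\le-2\kappa(1-C\rho)\mathcal X.
\end{equation}
The elliptic estimate for $v$ gives $\|v\|_{H^2}\le C(\|\tau(n)\|+\|v\|_{H^1}+\|v\|_{H^2}^2)$, so $\rho^2\le C(D+\mathcal X)$. Now $\int_{t-1}^t(D+\mathcal X)\le2\mathcal X(t-1)$. Applying Lemma \ref{local} from a suitable time in $[t-1,t]$, we get $\rho(t)^2\le C\mathcal X(t-1)$ for $t\ge1$.

As long as $\rho$ is small, \eqref{ode} thus gives $\rho(t)\le C\rho(0)e^{-\kappa t/2}$. By continuity this holds for all $t$. Inserting it in \eqref{ode} gives $\mathcal X(t)\le C\rho(0)^2e^{-2\kappa t}$, and the bound follows.

\step{2. Optimality.} If $\kappa=\pi^2/d^2$, take $u=e^{-\kappa t}\sin(\pi x_3/d)e_1$ and $n=n_*$.

If $\kappa=\mu_*$, let $\xi$ attain $\mu_*$. Fourier expansion in $(x_1,x_2)$ shows that we may take $\xi=\xi(x_3)$. Then $\int(u\cdot\nabla n_*)\cdot\xi=0$, because $u_3$ has zero horizontal means. Using \eqref{first} and $n\cdot\xi=v\cdot\xi$, we obtain
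\[
\frac d{dt}\int_\Omega v\cdot\xi=-\cQ_n(n,\xi)+O(\rho^2)=-\cQ_*(v,\xi)+O(\rho^2)=-\kappa\int_\Omega v\cdot\xi+O(\rho^2).
\]
Choose $0\le\chi\in C_c^\infty(\Omega)$ with $c_0=\int\chi|\xi|^2>0$. Take $u_0=0$, and let $n_0$ be the normalization of $n_*+\epsilon\chi\xi$. By Step 1, $e^{\kappa t}\int v\cdot\xi=c_0\epsilon+O(\epsilon^2)$ uniformly in $t$. For small $\epsilon$ we have $y_3\ge0$ initially, and the maximum principle for \eqref{yeq} preserves this. So the solution is tilted.
\end{proof}

\subsection{The critical thickness}

\begin{prop}\label{crit}
Let $d=d_c$, and let $Z$ be a global strong solution with $|Z(t)|_{1/2}\to0$. Then one of the two alternatives in Theorem \ref{main}(2) holds.
\end{prop}

\begin{proof}
The kernel of $\mathcal A$ is spanned by $\Phi=(0,(0,\varphi))$. The rest of the spectrum lies above $4\gamma$ for some $\gamma>0$. Put $\alpha=\int y_3\varphi$ and $r=|Z-\alpha\Phi|_{1/2}$. Since $\int\varphi\,u\cdot\nabla\varphi=0$, equation \eqref{yeq} gives
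\begin{equation}\label{alpha}
\alpha'=-\beta\alpha^3+O(\alpha^4+r^2),\qquad\beta=2\int_\Omega\varphi^2|\nabla\varphi|^2.
\end{equation}
Also $|F(Z)|_{-1/3}\le C|Z|_{1/2}^2$, so
\begin{equation}\label{duh}
r(t)\le Ce^{-3\gamma t}+C\int_0^t(t-s)^{-5/6}e^{-3\gamma(t-s)}|Z(s)|_{1/2}^2\,ds.
\end{equation}
After a time shift, assume $|Z|_{1/2}\le\epsilon$ for all $t\ge0$. Put $S(t)=\sup_{0\le s\le t}e^{-\gamma(t-s)}|Z(s)|_{1/2}$. For $s\le t$, \eqref{duh} and $|\alpha'|\le C|Z|^2_{1/2}$ give
\[
r(s)+|\alpha(s)|\le Ce^{-3\gamma s}+|\alpha(t)|+C\epsilon S(t)e^{\gamma(t-s)}.
\]
For small $\epsilon$ it follows that $S(t)\le C(|\alpha(t)|+e^{-\gamma t})$. Then \eqref{duh} gives $r\le C(\alpha^2+e^{-2\gamma t})$, and \eqref{alpha} becomes $\alpha'=-\beta\alpha^3+O(\alpha^4+e^{-4\gamma t})$.

If $|\alpha|\le e^{-\gamma t}$ for all large $t$, then $Z$ decays exponentially. Otherwise $|\alpha|>e^{-\gamma t}$ at some large time. While this inequality holds, $\alpha'=-\beta\alpha^3+O(\alpha^4)$, so $|\alpha'|\le\gamma|\alpha|/2$. It therefore persists. Hence $(\alpha^{-2})'\to2\beta$ and $\sqrt t\,Z\to\pm(2\beta)^{-1/2}\Phi$. Finally, with $\psi=\sin h(d-x_3)$,
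\[
\int_0^d\psi^2=\frac{2hd-\sin2hd}{4h},\qquad\int_0^d\psi^2\psi'^2=\frac{h(4hd-\sin4hd)}{32}.
\]
This gives $(2\beta)^{-1/2}\varphi=\Gamma\psi$.
\end{proof}

\section{Regularity of weak solutions after a long time}

\begin{lem}\label{wsu}
Let $(u,n)$ be a weak solution and $s$ a good time. Suppose that $(u,n)(s)$ is the initial value of a strong solution $(v,m)$ from Lemma \ref{local}. Then the two solutions coincide on $[s,s+2]$.
\end{lem}

\begin{proof}
Take $s=0$. Put $U=u-v$, $\psi=n-m$, $T=\tau(n)-\tau(m)$ and $\sigma=\partial_tm$. By Lemma \ref{local},
\[
g:=1+\|v\|_{L^\infty}^2+\|\tau(m)\|_{L^3}^2+\|\sigma\|_{L^\infty}+\|\sigma\|_{H^1}\in L^1(0,2).
\]
Since $m$ is bounded in $H^2$, for a large constant $\Lambda$ we have
\[
R:=\tfrac12\|U\|^2+\tfrac12\cQ_m(\psi)+\tfrac\Lambda2\|\psi\|^2\ge c\big(\|U\|^2+\|\psi\|_{H^1}^2\big).
\]
By \eqref{second}, $R=\cE+Y$, where $\cE$ is the energy of $(u,n)$ and
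\[
Y=\tfrac12\|v\|^2-\int_\Omega u\cdot v-E[m]+\int_\Omega\tau(m)\cdot n+\tfrac\Lambda2\|\psi\|^2.
\]
The function $Y$ is continuous on $[0,2]$ with $Y(0)=-\cE(0)$. It is locally absolutely continuous on $(0,2]$. Indeed, there $v\in C^1_tH^1\cap C_tX'$ with $X'=D(A^{7/8})\subset L^\infty$, and $\tau(m)\in C^1_tL^2\cap C_tL^3$.

Differentiate the identity $\int\tau(m)\cdot n-E[m]=\frac12\cQ_m(\psi)-E[n]$ with $n$ frozen, and use \eqref{first} for $m$ and for $n$. This gives
\[
\int_\Omega\partial_t\tau(m)\cdot n-\frac d{dt}E[m]=\int_\Omega T\cdot\sigma+\mathcal R,\qquad\mathcal R=\tfrac12\dot\cQ_m(\psi)+(\cQ_n-\cQ_m)(n,\sigma).
\]
Here $\dot\cQ_m$ is obtained by differentiating the coefficients in \eqref{Q}. We have $n\cdot\sigma=\psi\cdot\sigma$ and $\big||\nabla n|^2-|\nabla m|^2\big|\le|\nabla\psi|^2+2|\nabla m||\nabla\psi|$. Since $|\psi|\le2$, it follows that $|\mathcal R|\le Cg\|\psi\|_{H^1}^2$. The equations for $u$, $v$, $n$ and $m$ now give
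\begin{align*}
Y'={}&D-\|\nabla U\|^2-\|T\|^2+\mathcal R\\
&+\int_\Omega\Big[(U\cdot\nabla U)\cdot v+(v\cdot\nabla\psi)\cdot T-(U\cdot\nabla\psi)\cdot\tau(m)+\Lambda\psi\cdot(T-U\cdot\nabla m)\Big].
\end{align*}
By the H\"older, Sobolev and Young inequalities, $Y'\le D+CgR$. Adding the energy inequality, we get $R(t)\le C\int_0^tgR$ for a.e.\ $t$. Hence $R=0$.
\end{proof}

\begin{prop}\label{conv}
Let $(u,n)$ be a weak solution in $\Sp_a$, where $a=e_3$, or $a$ is admissible and $d\le d_c$. Then $(u,n)$ is strong after some time. It converges in $H^1\times H^2$ to $(0,e_1)$ or to $(0,n_*)$.
\end{prop}

\begin{proof}
Since $\int_0^\infty D<\infty$, there are good times $s_j\in(j,j+\frac12)$ with $D(s_j)\to0$. By Corollary \ref{compact} and Theorem \ref{static}, the $H^1\times H^2$-distance from $(u,n)(s_j)$ to $\{(0,e_1),(0,n_*)\}$ tends to zero. By Lemmas \ref{local} and \ref{wsu}, for large $j$ the solution is strong on $[s_j,s_j+2]$. On this interval it stays within $o(1)$ of one of the two states. Consecutive intervals overlap, so that state is eventually independent of $j$.
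\end{proof}

\section{P-HAN transition along the weak solution}

It remains to show that the tilt cannot disappear faster than the linear theory allows. The next lemma does this with constants that depend only on $L^2$-norms of the drift.

\begin{lem}\label{nash}
Let $u$ be as in Definition \ref{weak}. Let $0\le w\in L^\infty_tH^1_\rP$ satisfy $\partial_tw\in L^2_tL^{3/2}$, $w(t)\in H^2$ for a.e.\ $t$, and $w(0)\not\equiv0$. Suppose
\[
\partial_tw+u\cdot\nabla w-\Delta w=Vw\ \text{in }\Omega,\qquad\partial_\nu w=Ww\ \text{on }\rH,
\]
with $V$ and $W$ bounded below. Then $\mathcal G(t)=\int\varphi^2\log w(t)$ is finite for $t>0$. For $t\ge1$,
\[
\mathcal G(t)\ge\mathcal G(1)+\int_1^t\Big[-\mu_1-\tfrac14\|\varphi u\|^2+\int_\Omega\varphi^2(V-h^2)+\int_\rH\varphi^2(W-L)\Big].
\]
\end{lem}

\begin{proof}
Put $f=\log(w+\epsilon)$ and $\mathcal G_\epsilon=\int\varphi^2f$, for $0<\epsilon<1$. For a.e.\ $t$,
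\begin{equation}\label{G}
\mathcal G_\epsilon'=\int_\Omega\Big[\varphi^2|\nabla f|^2-\varphi\nabla f\cdot(2\nabla\varphi+\varphi u)\Big]+\int_\Omega\frac{\varphi^2Vw}{w+\epsilon}+\int_\rH\frac{\varphi^2Ww}{w+\epsilon}.
\end{equation}
Thus $\mathcal G_\epsilon'\ge\frac12\|\varphi\nabla f\|^2-C$, with $C$ independent of $\epsilon$. The spectral gap gives
\[
\|\varphi\nabla f\|^2=\|\nabla(\varphi f)\|^2-M(\varphi f)-\mu_1\|\varphi f\|^2\ge(\mu_2-\mu_1)\|\varphi(f-\mathcal G_\epsilon)\|^2.
\]
Since $w$ is continuous in $L^2$, there are $\theta,t_1>0$ with $\int_{\{w(t)\ge\theta\}}\varphi^2\ge\theta$ for $t\le t_1$. On $[0,t_1]$ we therefore have $\mathcal G_\epsilon'\ge c(\log\theta-\mathcal G_\epsilon)_+^2-C$. This Riccati inequality, followed by $\mathcal G_\epsilon'\ge-C$, yields
\[
-C(t+t^{-1})\le\mathcal G_\epsilon(t)\le C\qquad\text{for all }t>0,
\]
uniformly in $\epsilon$. So $\mathcal G$ is finite, and $f$ is bounded in $L^2_{loc}((0,\infty);H^1(\{x_3<d/2\}))$. Consequently $w>0$ a.e.\ in $\Omega$ and a.e.\ on $\rH$, for a.e.\ $t$.

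Complete the square in \eqref{G} and use $\int\varphi\,u\cdot\nabla\varphi=0$. The first integral is then at least
\[
-\|\nabla\varphi+\tfrac12\varphi u\|^2=-\mu_1-M(\varphi)-\tfrac14\|\varphi u\|^2.
\]
Integrate in time and let $\epsilon\to0$, using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a tilted solution, apply Lemma \ref{nash} to $w=n_3$, with $V=|\nabla n|^2+h^2(1-n_3^2)$ and $W=L(1-n_3^2)$. Jensen's inequality gives $e^{\mathcal G}\le C\|n_3\|$. Hence, for $t\ge1$,
\begin{equation}\label{lower}
\|n_3(t)\|\ge c\exp\Big(-\mu_1t-C\int_0^t\big(\|u\|^2+\|n_3\|_{H^1}^2\big)\Big).
\end{equation}

Let $d\le d_c$. By Proposition \ref{conv}, the solution is eventually strong and tends to $(0,e_1)$. If $d<d_c$, Proposition \ref{exp} gives the upper bound in (1). The integral in \eqref{lower} is then bounded, which gives the lower bound. If $d=d_c$, Proposition \ref{crit} gives the alternative in (2). A tilted solution cannot decay exponentially, since \eqref{lower} with $\mu_1=0$ would then bound $\|n_3\|$ away from zero. The sign is $+$ because $n_3\ge0$.

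Let $d>d_c$. If the limit in Proposition \ref{conv} were $(0,e_1)$, the integral in \eqref{lower} would be $o(t)$. Since $\mu_1<0$, the norm $\|n_3\|$ would be unbounded, which is impossible. So the limit is $(0,n_*)$, and Proposition \ref{exp} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
\step{1. One-dimensional states.} Let $\bar\phi(x_3)\ge0$ be stationary. The equation and the condition on $\rH$ give $\bar\phi'^2+h^2\sin^2\bar\phi=c(\bar\phi(0))$. If this constant is at most $h^2$, then $\bar\phi(d)=0$ and ODE uniqueness give $\bar\phi<\pi/2$.

Otherwise $\bar\phi$ is strictly decreasing, and the condition on $\rH$ forces $\bar\phi(0)=j\pi+\beta$ with $j\ge0$ and $0<\beta<\pi/2$. Since $c(\beta)-h^2=\cos^2\beta\,(L^2\sin^2\beta-h^2)$, we have $L\sin\beta>h$. Also
\[
d=\int_0^{j\pi+\beta}\big(c(\beta)-h^2\sin^2s\big)^{-1/2}ds.
\]
If $d<d_w$, then $j=0$, so again $\bar\phi<\pi/2$. For $j=1$, the integral is continuous in $\beta$ and tends to infinity at both ends of the allowed interval. It thus takes every value $d\ge d_w$, which proves the second assertion.

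\step{2. General states.} Let $d<d_w$ and let $\phi\ge0$ be any stationary solution. We use monotone iteration, as in \cite[Lemma 2.8]{LY}. The function $g(s)=s+\frac12\sin2s$ is increasing. So the map $f\mapsto v$ defined by
\[
-\Delta v+h^2v=h^2g(f),\qquad v=0\ \text{on }\rP,\qquad\partial_\nu v+Lv=Lg(f)\ \text{on }\rH
\]
preserves order, and it fixes $\phi$. Start from a constant $j\pi+\pi/2\ge\phi$. The iterates depend only on $x_3$ and decrease to a stationary solution $\bar\phi\ge\phi$. By Step 1, $\phi<\pi/2$.

\step{3. The flow.} We have $\phi\ge0$ for all time. Lemma \ref{nash} with $w=\phi$ shows that $\phi(t)\not\equiv0$ for all $t$. Apply Corollary \ref{compact} with $a=e_2$ along good times $s_j$ with $D(s_j)\to0$. A subsequence of $\phi(s_j)$ converges uniformly to a nonnegative stationary solution. By Step 2, $0\le\phi(s_j)<\pi$ for some $j$. From that time on the solution is tilted, and Theorem \ref{main}(3) applies.
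\end{proof}

\section{Equilibria outside the hemispheres}

The equilibria of Theorem \ref{counter} contain a row of $N$ harmonic bubbles next to $\rP$. The row screens the planar anchoring from the rest of the cell.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\ell=1/N$ be small. Constants below are independent of $\ell$. Let $\Sigma=(\R/\ell\mathbb Z)\times(0,d)$, with coordinates $(x_1,x_3)$. For $n\in H^1(\Sigma;\Sp^2)$ with $n=e_1$ at $x_3=d$, put
\begin{gather*}
e(z)=\tfrac12\int_{\{x_3=z\}}|\nabla n|^2,\qquad\cW(z,z')=\int_z^{z'}e,\qquad S(z)=\int_{\{x_3>z\}}n\cdot(\partial_1n\times\partial_3n),\\
\mathcal F[n]=\cW(0,d)+\frac{h^2}2\int_\Sigma(1-n_3^2)+\frac L2\int_{\{x_3=0\}}(1-n_3^2),\qquad\mathcal I[n]=\frac4d\int_{d/4}^{d/2}S(z)\,dz.
\end{gather*}
Then $|S(z)-S(z')|\le\cW(z,z')$ for $z<z'$. Moreover, for a.e.\ $z$,
\begin{equation}\label{iso}
\operatorname{dist}(S(z),4\pi\mathbb Z)\le C_0\,\ell\,e(z).
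\end{equation}
To see this, we may assume that $\ell e(z)$ is small. Projecting the harmonic extension of the loop $n(\cdot,z)$ onto $\Sp^2$ gives a disc of energy at most $C\ell e(z)$. Gluing it to the part of $\Sigma$ above $z$ produces an $H^1$-map between spheres, whose degree is an integer \cite{BC}.

\step{1. A test map.} In the stereographic coordinate $(n_1+in_2)/(1+n_3)$, consider
\[
\frac\omega{1+\omega},\qquad\omega=\exp\big(2\pi(x_3-d+\sqrt\ell\pm ix_1)/\ell\big),
\]
with the sign chosen so that $S\ge0$. This map is conformal and injective, so its Dirichlet energy is at most $4\pi$. In $C^1$ it is within $O(e^{-c/\sqrt\ell})$ of $e_3$ for $x_3<d-2\sqrt\ell$, and of $e_1$ for $x_3>d-\sqrt\ell/2$. Correct it in the latter strip so that it equals $e_1$ at $x_3=d$. This shows that, for some $C_1$, the class
\[
\mathcal K=\{n:\mathcal I[n]\ge3\pi,\ \mathcal F[n]\le4\pi+C_1\ell^{3/2}\}
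\]
is nonempty.

\step{2. The potential is small on $\mathcal K$.} Let $n\in\mathcal K$. There is $z_1\in(0,d/4)$ at which \eqref{iso} holds and $C_0\ell e(z_1)\le\cW(0,z_1)+\ell^2$. Otherwise $\cW(0,z)+\ell^2\ge\ell^2e^{z/C_0\ell}$ on $(0,d/4)$, which would exceed $5\pi$. So, for some integer $q$,
\[
|S(z_1)-4\pi q|\le\cW(0,z_1)+\ell^2.
\]
Choose $z'\in[d/4,d/2]$ with $S(z')\ge3\pi$. If $q=0$, then
\[
\cW(0,d)\ge\cW(0,z_1)+|S(z')-S(z_1)|+S(z')\ge6\pi-\ell^2,
\]
which is impossible. Hence $q\ne0$, and
\begin{equation}\label{low}
\cW(0,d)\ge\cW(0,z_1)+|S(z_1)|\ge4\pi-\ell^2.
\end{equation}
The bound on $\mathcal F$ then gives
\begin{equation}\label{pot}
\int_\Sigma(1-n_3^2)\le C\ell^{3/2}.
\end{equation}

\step{3. The bubble lies near $\rP$.} Consider any map satisfying \eqref{pot} and equal to $e_1$ at $x_3=d$. On at least half of the vertical segments in $\{x_3>3d/4\}$, the function $|n_3|$ passes from $0$ to $1/2$. Therefore $\int_{\{x_3>3d/4\}}|\partial_3n|\sqrt{1-n_3^2}\ge c\ell$. By the Cauchy-Schwarz inequality,
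\begin{equation}\label{wall}
\cW(3d/4,d)\ge c\ell^{1/2}.
\end{equation}
Now let $n\in\mathcal K$. Choose $z_2\in(d/2,3d/4)$ with $e(z_2)\le C$ and $|S(z_2)-4\pi q'|\le C\ell$ for an integer $q'$. If $q'=0$, then \eqref{low} and \eqref{wall} give
\[
\cW(0,d)\ge\cW(0,z_1)+|S(z_1)-S(z_2)|+\cW(3d/4,d)\ge4\pi-C\ell+c\ell^{1/2},
\]
contradicting the bound on $\mathcal F$. So $\cW(z_2,d)\ge4\pi-C\ell$. Since $3\pi\le\mathcal I\le5\pi$, it follows that
\begin{equation}\label{int}
\cW(0,d/2)\le C\ell\quad\text{and}\quad|\mathcal I[n]-4\pi|\le C\ell\qquad\text{for all }n\in\mathcal K.
\end{equation}

\step{4. Minimization.} Let $n^k\in\mathcal K$ be a minimizing sequence for $\mathcal F$, converging to $n$ weakly in $H^1$ and a.e. Put $v^k=n^k-n$. Write $\mathcal I[n]=\int\chi\,n\cdot(\partial_1n\times\partial_3n)$, where $0\le\chi(x_3)\le1$. In the expansions of $\mathcal F$ and $\mathcal I$, the terms linear in $\nabla v^k$ tend to zero. Thus
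\[
\mathcal F[n^k]=\mathcal F[n]+\tfrac12\int_\Sigma|\nabla v^k|^2+o(1),\qquad\big|\mathcal I[n^k]-\mathcal I[n]\big|\le\tfrac12\int_\Sigma|\nabla v^k|^2+o(1).
\]
The limit satisfies \eqref{pot} and $\cW(0,d/2)\le C\ell$. By \eqref{iso}, $\mathcal I[n]$ is within $C\ell$ of a multiple of $4\pi$. If this multiple were not $4\pi$, the last display and \eqref{int} would give $\mathcal F[n]\le C\ell$, contradicting \eqref{wall}. Hence $n\in\mathcal K$ is a minimizer, and $\mathcal I[n]=4\pi+O(\ell)$.

\step{5. Conclusion.} The constraint $\mathcal I\ge3\pi$ is inactive, so $n$ is a critical point of $\mathcal F$. It also minimizes $\mathcal F$ on all small discs and boundary half-discs, because a competitor of lower energy there changes $\mathcal I$ only slightly. Morrey's comparison argument \cite{M} gives H\"older continuity on $\overline\Sigma$. The reflected map $\tilde n$ of Section 3 is then a H\"older continuous weak solution of \eqref{quad} with $f=1$. Such solutions are $C^{1,\alpha}$ \cite[Chapter VI]{G}, and Schauder estimates make $n$ smooth.

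Extend $n$ to $\Omega$ periodically in $x_1$ and independently of $x_2$. This gives an equilibrium $n^N$. It has $n_2^N\not\equiv0$ because $\mathcal I[n]\ne0$. The two estimates in the theorem follow from \eqref{low}, \eqref{pot} and the definition of $\mathcal K$.
\end{proof}

\end{document}
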